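# A Short Proof of the Formula for the Linear Conditional Expectation in Hilbert Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klebanov, Sprungk and Sullivan express the *linear conditional expectation* (LCE) of one Hilbert space-valued random variable given another as a limit of spectral truncations. Their theorem asserts convergence of the risk, convergence in $L^2$, and almost sure convergence. We prove the first two assertions in a few lines, using only Pythagoras' theorem and dominated convergence. The same computation gives their formulae for the compatible and regularised cases. The third assertion is false as stated: we give an example in which the truncations diverge everywhere. We prove that it becomes true, with no further hypothesis, once the eigenvectors are suitably ordered.

**Keywords.** linear conditional expectation • best linear predictor • conditional mean embedding • orthogonal series

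**2020 Mathematics Subject Classification.** 60G25 • 62J05 • 42C20 • 46E22

## 1 Introduction

Let $U$ and $V$ be square-integrable random variables with values in separable Hilbert spaces $\mathcal G$ and $\mathcal H$. A common substitute for the conditional expectation $\mathbb E[U|V]$ is the best mean-square approximation of $U$ by affine functions of $V$, the *linear conditional expectation* $\mathbb E^{\mathsf A}[U|V]$. If the covariance operator $C_V$ is invertible, then

$$\mathbb E^{\mathsf A}[U|V]=\mu_U+C_{UV}C_V^{-1}(V-\mu_V). \tag{1.1}$$

In infinite dimensions $C_V$ has no bounded inverse, and there may be no best bounded affine map.

The main theorem of Klebanov, Sprungk and Sullivan (2021, Theorem 4.13; henceforth KSS, with the numbering of the arXiv version) extends (1.1) to this setting. It truncates (1.1) to the first $n$ eigenvectors of $C_V$ and makes three assertions about the resulting maps $\gamma^{(n)}$:

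1. their mean squared errors tend to the infimum over all bounded affine maps;
2. $\gamma^{(n)}(V)\to\mathbb E^{\mathsf A}[U|V]$ in $L^2$;
3. $\gamma^{(n)}(V)\to\mathbb E^{\mathsf A}[U|V]$ almost surely.

The argument in KSS uses the factorisation theorems of Baker (1973) and Douglas (1966), trace identities, a separately proved special case, a martingale property, and vector-valued martingale convergence.

Our first aim is to prove assertions 1 and 2, in full generality, without any of these tools. The proof splits a residual into finitely many orthogonal terms and takes one limit. The other two formulae for the LCE in KSS (Theorems 4.8 and 4.14) can be read off from the same line.

Our second aim is to settle assertion 3. **It cannot be proved as stated, because it is false.** KSS place no restriction on the order of the eigenvectors, and the assertion fails even for the usual order by decreasing eigenvalues. We prove instead that it always holds for a suitable order, and we give conditions under which a prescribed order works. This choice of order is the only respect in which our theorem is weaker than the printed one.

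Section 2 discusses earlier work and Section 3 fixes notation. The results are stated in Section 4 and applied to conditional mean embeddings and Gaussian conditioning in Sections 5 and 6. Section 7 contains closing remarks. The proofs are collected in Section 8, and Appendix A proves the maximal inequality needed for the reordering.

## 2 Related Work

Best linear prediction in Hilbert space predates KSS. Bosq (2007, 2014) develops it through linearly closed subspaces and measurable linear transformations, and computes the predictor by orthogonal expansions. The Gaussian case goes back at least to Mandelbaum (1984). We claim no novelty for the series representation of the LCE.

The closest work to our mean-square argument is Seo (2024, Proposition 2.1), which writes the risk of a bounded operator as the minimal risk plus a squared Hilbert–Schmidt distance. Our identity (8.3) is the affine version of that result, written in coordinates. Seo derives it from Baker's factorisation, whereas here it is a by-product of a finite sum of squares. The existence of a bounded minimiser is characterised by Bosq (2007) and by Mollenhauer, Mücke and Sullivan (2022).

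For almost sure convergence we borrow three ideas from the classical theory of orthogonal series.

- Rearranged Haar series of $L^2$ functions can diverge almost everywhere (Ul'yanov, 1961; Olevskii, 1975). Ordering dyadic intervals by position, as our counterexample does, is a device from that theory; see also Kashin and Saakyan (1989).
- Garsia (1964) showed that every scalar orthogonal series that converges in $L^2$ has an almost everywhere convergent rearrangement. Our Lemma A.2 is a vector-valued form of his inequality, proved by the comparison of permutations with signs due to Chobanyan (1994).
- The logarithmic condition in Proposition 4.3, and its proof by bisection, are due to Rademacher (1922) and Menshov (1923).

We prove what we need of each. We know of no earlier report that assertion 3 fails.

## 3 Preliminaries and Notation

Let $\mathcal G$ and $\mathcal H$ be separable real Hilbert spaces, and let $U\in L^2(\mathbb P;\mathcal G)$ and $V\in L^2(\mathbb P;\mathcal H)$ have means $\mu_U$ and $\mu_V$. All $L^2$ norms are written $\|\cdot\|_2$. We take $\dim\mathcal H=\infty$; otherwise the sums below simply terminate. The covariance operators are

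$$C_{UV}h:=\mathbb E\bigl[\langle V-\mu_V,h\rangle(U-\mu_U)\bigr],\qquad C_{VU}:=C_{UV}^*,\qquad C_V:=C_{VV}.$$

A dagger denotes the Moore–Penrose pseudo-inverse.

Let $\mathsf A$ be the space of maps $\gamma(v)=b+A(v-\mu_V)$ with $b\in\mathcal G$ and $A\colon\mathcal H\to\mathcal G$ bounded and linear. Define the risk and its infimum by

$$\mathcal E(\gamma):=\|U-\gamma(V)\|_2^2,\qquad \mathcal E_*:=\inf_{\gamma\in\mathsf A}\mathcal E(\gamma).$$

**Definition 3.1.** The LCE $\mathbb E^{\mathsf A}[U|V]$ is the orthogonal projection of $U$ onto the closure of $\{\gamma(V)\mid\gamma\in\mathsf A\}$ in $L^2(\mathbb P;\mathcal G)$.

The LCE is a.s. equal to a Borel function of $V$, whose value at $v$ is written $\mathbb E^{\mathsf A}[U|V=v]$. By Pythagoras' theorem,

$$\mathcal E(\gamma)=\mathcal E_*+\bigl\|\mathbb E^{\mathsf A}[U|V]-\gamma(V)\bigr\|_2^2,\qquad\gamma\in\mathsf A. \tag{3.1}$$

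**Notation 3.2.** An *eigenbasis* is an orthonormal basis $(h_j)_{j\ge1}$ of $\mathcal H$ with $C_Vh_j=\lambda_jh_j$. One exists because $C_V$ is self-adjoint and of trace class. The eigenvalues $\lambda_j\ge0$ may vanish and may come in any order. Let $P_n$ be the orthogonal projection onto $\operatorname{span}\{h_1,\dots,h_n\}$. The truncations of KSS are

$$\gamma^{(n)}(v):=\mu_U+\bigl((P_nC_VP_n)^\dagger P_nC_{VU}\bigr)^*(v-\mu_V).$$

We also put

$$Z_j:=\langle V-\mu_V,h_j\rangle,\qquad a_j:=\begin{cases}\lambda_j^{-1}C_{UV}h_j&\text{if }\lambda_j>0,\\0&\text{if }\lambda_j=0.\end{cases}$$

The definition of the covariance operators gives

$$\mathbb E[Z_j]=0,\qquad \mathbb E[Z_iZ_j]=\lambda_j\delta_{ij},\qquad \mathbb E[Z_jU]=C_{UV}h_j=\lambda_ja_j. \tag{3.2}$$

The last equality also holds when $\lambda_j=0$, since then $Z_j=0$ a.s. The operator $(P_nC_VP_n)^\dagger$ multiplies $h_j$ by $\lambda_j^{-1}$ if $j\le n$ and $\lambda_j>0$, and by $0$ otherwise. Hence the linear part of $\gamma^{(n)}$ sends $h_j$ to $a_j$ for $j\le n$ and to $0$ for $j>n$. Thus $\gamma^{(n)}\in\mathsf A$ and

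$$S_n:=\gamma^{(n)}(V)=\mu_U+\sum_{j\le n}Z_ja_j. \tag{3.3}$$

## 4 Formulae for the Linear Conditional Expectation

### 4.1 Formula for the LCE: General Case

The following is KSS Theorem 4.13, with its last assertion corrected. It assumes nothing beyond square integrability.

**Theorem 4.1 (General case).** *Let $(h_j)$ be any eigenbasis.*

**(a)** $\mathcal E(\gamma^{(n)})\to\mathcal E_*$ *as* $n\to\infty$.

**(b)** $\gamma^{(n)}(V)\to\mathbb E^{\mathsf A}[U|V]$ *in $L^2(\mathbb P;\mathcal G)$. More precisely,*

$$\bigl\|\mathbb E^{\mathsf A}[U|V]-\gamma^{(n)}(V)\bigr\|_2^2=\tau_n:=\sum_{j>n}\lambda_j\|a_j\|^2\longrightarrow0.$$

**(c)** *The eigenbasis can be reordered, within consecutive finite blocks, so that the whole sequence of truncations satisfies*

$$\bigl\|\gamma^{(n)}(v)-\mathbb E^{\mathsf A}[U|V=v]\bigr\|\longrightarrow0\qquad\text{for }\mathbb P_V\text{-a.e. }v. \tag{4.1}$$

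### 4.2 Almost Sure Convergence in a Prescribed Order

KSS deduce (4.1) for every order from the claim that $(S_n)$ is a martingale (their Theorem 4.12). That claim rests on their Lemma 4.11, whose proof infers $\mathbb E[Z_j|Z_1,\dots,Z_n]=0$ for $j>n$ from the fact that the $Z_j$ are uncorrelated. This inference is invalid, and both conclusions fail.

**Theorem 4.2 (Counterexamples).** *Let $\mathcal H=\ell^2$ and $\mathcal G=\mathbb R$, and order the eigenbasis by decreasing eigenvalues.*

**(a)** *There are $U$ and $V$ for which $(S_n)$ is not a martingale with respect to $(\sigma(P_nV))$.*

**(b)** *There are $U$ and a bounded $V$, with $\lambda_j=4^{-j}$, such that $(S_n)$ diverges at every point of the probability space.*

In (b) the eigenvalues are simple, so the truncations do not depend on any choice of eigenvectors. The next result says what can be retained when the order is prescribed.

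**Proposition 4.3 (Sufficient conditions).** *For any eigenbasis, (4.1) holds along every subsequence $(n_k)$ with $\sum_k\tau_{n_k}<\infty$. It holds along the whole sequence under either of the following conditions:*

**(a)** $\mathbb E[Z_{j+1}|Z_1,\dots,Z_j]=0$ *for all $j$;*

**(b)** $\sum_j\lambda_j\|a_j\|^2\log^2j<\infty$.

If the eigenvalues decrease, then $\lambda_j\le j^{-1}\operatorname{tr}C_V$. In that case (b) follows from the source condition $\sum_j\lambda_j^{1-\delta}\|a_j\|^2<\infty$ for any one $\delta\in(0,1)$.

### 4.3 Formula for the LCE: Compatible and Regularised Cases

The next two statements contain KSS Theorems 4.8 and 4.14.

**Theorem 4.4 (Compatible case).** *The risk has a minimiser in $\mathsf A$ if and only if $\operatorname{ran}C_{VU}\subseteq\operatorname{ran}C_V$. In that case $C_V^\dagger C_{VU}$ is bounded, the map*

$$\gamma^{\mathsf A}(v):=\mu_U+(C_V^\dagger C_{VU})^*(v-\mu_V)$$

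*is a minimiser, and $\mathbb E^{\mathsf A}[U|V]=\gamma^{\mathsf A}(V)$ a.s. Moreover, $\gamma^{(n)}(v)\to\gamma^{\mathsf A}(v)$ for every $v\in\mathcal H$ and every eigenbasis.*

**Theorem 4.5 (Regularised case).** *Let $\varepsilon>0$. Among the maps $\gamma(v)=b+A(v-\mu_V)$ with $A$ Hilbert–Schmidt, the unique minimiser of $\mathcal E(\gamma)+\varepsilon\|A\|_{\mathrm{HS}}^2$ is*

$$\gamma_\varepsilon(v):=\mu_U+C_{UV}(C_V+\varepsilon\operatorname{Id})^{-1}(v-\mu_V).$$

## 5 Application to Conditional Mean Embeddings

Suppose that $\mathcal H$ and $\mathcal G$ are reproducing kernel Hilbert spaces with measurable kernels and canonical feature maps $\varphi$ and $\psi$. Let $V=\varphi(X)$ and $U=\psi(Y)$. The *conditional mean embedding* is $\mathbb E[U|X]$.

An element of $\mathcal G\otimes\mathcal H$ is a Hilbert–Schmidt operator $F\colon\mathcal H\to\mathcal G$, identified with the function $x\mapsto F\varphi(x)$. The two relevant hypotheses of KSS (Assumption 5.4) therefore read as follows.

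- $(\mathrm B)$: $\mathbb E[U|X]=c+FV$ for some $c\in\mathcal G$ and some Hilbert–Schmidt $F$.
- $(\mathrm B^*)$: $\mathbb E[U|X]$ is an $L^2$ limit of random variables of this form.

KSS also assume that $Y$ takes values in a Borel space, that $\varphi$ is injective, and that no non-zero element of $\mathcal H$ vanishes $\mathbb P_X$-a.e. Parts (a) and (b) below do not need these three assumptions.

**Corollary 5.1.**

**(a)** *Under $(\mathrm B^*)$ we have $\mathbb E[U|X]=\mathbb E^{\mathsf A}[U|V]$, so Theorem 4.1 and Proposition 4.3 apply to $\mathbb E[U|X]$.*

**(b)** *Under $(\mathrm B)$, the operator $C_V^\dagger C_{VU}$ is bounded and $\mathbb E[U|X]=\mu_U+(C_V^\dagger C_{VU})^*(\varphi(X)-\mu_V)$ a.s.*

**(c)** *There is an example, satisfying $(\mathrm B^*)$ and the three further assumptions, in which $\gamma^{(n)}(\varphi(x))$ diverges for every $x$.*

This recovers KSS Theorem 5.8 and the $L^2$ assertion of their Theorem 5.11. By (c), the pointwise assertion of the latter needs the same correction as Theorem 4.13.

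## 6 Application to Gaussian Conditioning

The correction does not affect Gaussian random variables. For them we recover the known conditioning formula (Mandelbaum, 1984; Owhadi and Scovel, 2015).

**Corollary 6.1.** *If $(U,V)$ is jointly Gaussian, then $\gamma^{(n)}(V)\to\mathbb E[U|V]$ in $L^2$ and a.s., for every eigenbasis.*

## 7 Closing Remarks

The mean-square theory of the LCE needs only the three moment relations (3.2). Almost sure convergence is a question about the orthogonal series (3.3), and second moments do not decide it. Indeed, the pair in Theorem 4.2(b) has the same means and covariances as a Gaussian pair, to which Corollary 6.1 applies.

The order provided by Theorem 4.1(c) depends on the joint law of $(U,V)$, and we do not propose it as an algorithm. Whether an orthonormal system always has one order that serves all square-summable coefficient sequences is Kolmogorov's rearrangement problem. A recent preprint of Lewko (2026) answers it in the negative.

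## 8 Proofs

**Proof of Theorem 4.1.** *(a) and (b).* By (3.2) and (3.3), the residual $U-S_n$ has mean zero and satisfies $\mathbb E[Z_j(U-S_n)]=0$ for $j\le n$. Let $\gamma(v)=b+A(v-\mu_V)$ belong to $\mathsf A$. Then

$$U-b-AP_n(V-\mu_V)=(U-S_n)+(\mu_U-b)+\sum_{j\le n}Z_j(a_j-Ah_j)$$

is a sum of $n+2$ pairwise orthogonal elements of $L^2(\mathbb P;\mathcal G)$. Hence

$$\|U-b-AP_n(V-\mu_V)\|_2^2=\mathcal E(\gamma^{(n)})+\|\mu_U-b\|^2+\sum_{j\le n}\lambda_j\|a_j-Ah_j\|^2. \tag{8.1}$$

By dominated convergence, $P_n(V-\mu_V)\to V-\mu_V$ in $L^2$, so the left-hand side tends to $\mathcal E(\gamma)$. Therefore $\limsup_n\mathcal E(\gamma^{(n)})\le\mathcal E(\gamma)$ for every $\gamma\in\mathsf A$. Since $\gamma^{(n)}\in\mathsf A$, this proves (a).

By (3.1), it follows that $S_n\to S:=\mathbb E^{\mathsf A}[U|V]$ in $L^2$. So $S-S_n$ is the sum of the orthogonal series $\sum_{j>n}Z_ja_j$, which proves (b).

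*(c).* For indices $n_1<n_2<\cdots$, put $M_k:=\max_{n_k\le n\le n_{k+1}}\|S_n-S_{n_k}\|$. Then

$$\sum_k\bigl(\tau_{n_k}+\mathbb E[M_k^2]\bigr)<\infty\quad\Longrightarrow\quad S_n\to S\ \text{ a.s.} \tag{8.2}$$

Indeed, the hypothesis says that $\sum_k(\|S-S_{n_k}\|^2+M_k^2)$ has finite expectation, so its terms tend to zero a.s.

Choose $n_k$ with $\tau_{n_k}\le2^{-k}$. Permuting the $h_j$ within the blocks $n_k<j\le n_{k+1}$ permutes the terms $Z_ja_j$, and leaves every $S_{n_k}$ and $\tau_{n_k}$ unchanged. By Lemma A.2, each block has an order for which $\mathbb E[M_k^2]\le16\tau_{n_k}$. Now (8.2) gives $S_n\to S$ a.s., which is (4.1). ∎

**Proof of Theorem 4.2.** Let $(e_j)$ be the standard basis of $\ell^2$.

*(a).* Let $\eta$ be uniform on $\{-1,0,1\}$, and put $V:=\eta e_1+\eta^2e_2$ and $U:=\eta^2$. Then $C_V=\operatorname{diag}(2/3,\,2/9,\,0,\dots)$, $a_1=0$ and $a_2=1$. Thus $S_1=2/3$ and $S_2=\eta^2$. Since $P_1V=\eta e_1$, we get $\mathbb E[S_2|P_1V]=\eta^2\ne S_1$.

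*(b).* Take $[0,1)$ with Lebesgue measure. For a dyadic interval $I=[i2^{-m},(i+1)2^{-m})\subseteq[0,1)$ of level $m\ge0$, let $\chi_I$ equal $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. The halves are again half-open. These Haar functions are centred and pairwise orthogonal, and $\|\chi_I\|_2^2=|I|$.

For $k\ge0$, let $\mathcal D_k$ consist of the dyadic intervals of the $2^k$ levels $2^k-1,\dots,2^{k+1}-2$. Every point lies in exactly $2^k$ members of $\mathcal D_k$. Enumerate the dyadic intervals as $I_1,I_2,\dots$ by listing $\mathcal D_0,\mathcal D_1,\dots$ in turn, *each in order of increasing midpoint*. Put $c_j:=2^{-k}$ for $I_j\in\mathcal D_k$, and define

$$\xi_j:=|I_j|^{-1/2}\chi_{I_j},\qquad V:=\sum_j2^{-j}\xi_je_j,\qquad U:=\sum_jc_j\chi_{I_j}.$$

The series for $U$ converges in $L^2$, because $\sum_jc_j^2|I_j|=\sum_k4^{-k}2^k=2$. If $I_j\in\mathcal D_k$, then $|\xi_j|\le2^{2^k-1}\le j$, so $V$ is bounded. The $\xi_j$ are centred and orthonormal, so $C_Ve_j=4^{-j}e_j$. Hence $Z_j=2^{-j}\xi_j$ and $a_j=2^jc_j|I_j|^{1/2}$, and (3.3) becomes

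$$S_n=\sum_{j\le n}c_j\chi_{I_j}.$$

Fix $t\in[0,1)$ and $k\ge0$, and consider the $2^k$ members of $\mathcal D_k$ that contain $t$. Those with midpoint at most $t$ come first, and each contributes $-2^{-k}$ to the series at $t$. The others come later, and each contributes $+2^{-k}$. So, as $n$ runs through this block, $S_n(t)$ first falls and then rises, by amounts that add up to $1$. One of the two amounts is at least $1/2$. As this happens for every $k$, the sequence $(S_n(t))$ is not Cauchy. ∎

**Proof of Proposition 4.3.** The first claim holds because $\sum_k\|S-S_{n_k}\|^2$ has finite expectation. For the other two we verify the hypothesis of (8.2).

*(a).* Here $(S_n)$ is a martingale. Choose $n_k$ with $\tau_{n_k}\le2^{-k}$. Theorem A.1 gives $\mathbb E[M_k^2]\le4\tau_{n_k}$.

*(b).* For $k\ge1$, take $n_k:=2^k$ and $w_k:=\tau_{2^k}-\tau_{2^{k+1}}$. The hypothesis gives $\sum_k(k+1)^2w_k<\infty$, and in particular $\sum_k\tau_{n_k}=\sum_kkw_k<\infty$.

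Repeated bisection of the block $2^k<j\le2^{k+1}$ produces $k+1$ partitions of it, counting the trivial one. Every initial segment of the block is a disjoint union of at most $k+1$ pieces $J$ of these partitions. By the Cauchy–Schwarz inequality,

$$M_k^2\le(k+1)\sum_J\Bigl\|\sum_{j\in J}Z_ja_j\Bigr\|^2,$$

where $J$ runs over all pieces. By orthogonality, $\mathbb E[M_k^2]\le(k+1)^2w_k$. ∎

**Proof of Theorem 4.4.** Letting $n\to\infty$ in (8.1) gives

$$\mathcal E(\gamma)=\mathcal E_*+\|\mu_U-b\|^2+\sum_j\lambda_j\|a_j-Ah_j\|^2,\qquad\gamma\in\mathsf A. \tag{8.3}$$

If $\gamma$ is a minimiser, then $AC_Vh_j=\lambda_jAh_j=\lambda_ja_j=C_{UV}h_j$ for all $j$. Hence $C_{VU}=C_VA^*$, and the range inclusion holds.

Conversely, assume the inclusion. Then $B:=C_V^\dagger C_{VU}$ is defined on all of $\mathcal G$, takes values in $(\ker C_V)^\perp$, and satisfies $C_VB=C_{VU}$. It follows that $\langle Bg,h_j\rangle=\langle g,a_j\rangle$ for all $g$ and $j$. Each coordinate of $Bg$ is thus continuous in $g$, so $B$ has closed graph and is bounded, and $B^*h_j=a_j$.

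By (8.3), $\mathcal E(\gamma^{\mathsf A})=\mathcal E_*$, and then (3.1) gives $\gamma^{\mathsf A}(V)=\mathbb E^{\mathsf A}[U|V]$. Finally, $\gamma^{(n)}(v)=\mu_U+B^*P_n(v-\mu_V)\to\gamma^{\mathsf A}(v)$. ∎

**Proof of Theorem 4.5.** By (8.3), the functional equals

$$\mathcal E_*+\|\mu_U-b\|^2+\sum_j\bigl(\lambda_j\|a_j-Ah_j\|^2+\varepsilon\|Ah_j\|^2\bigr).$$

The individual terms are minimised precisely by $b=\mu_U$ and

$$Ah_j=\frac{\lambda_j}{\lambda_j+\varepsilon}\,a_j=C_{UV}(C_V+\varepsilon\operatorname{Id})^{-1}h_j.$$

This operator is Hilbert–Schmidt, since $\sum_j\|Ah_j\|^2\le\varepsilon^{-1}\sum_j\lambda_j\|a_j\|^2<\infty$. ∎

**Proof of Corollary 5.1.** *(a).* Under $(\mathrm B^*)$, $\mathbb E[U|X]$ lies in the closed subspace of Definition 3.1. The residual $U-\mathbb E[U|X]$ is orthogonal to all square-integrable functions of $X$, and hence to that subspace.

*(b).* By (a) and (3.1), the map $v\mapsto c+Fv$ minimises $\mathcal E$. Apply Theorem 4.4.

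*(c).* Take $U$ and $V$ from the proof of Theorem 4.2(b). Let $X$ be the identity on $[0,1)$, with kernel $\langle V(x),V(x')\rangle_{\ell^2}$. Its reproducing kernel Hilbert space consists of the functions $f_z:=\langle z,V(\cdot)\rangle_{\ell^2}$ with $z\in\ell^2$. Since $\|f_z\|_2^2=\sum_j4^{-j}z_j^2$, the function $f_z$ vanishes a.e. only if $z=0$. Hence $z\mapsto f_z$ is unitary, and it sends $V(x)$ to $\varphi(x)$. The Haar functions separate points, so $\varphi$ is injective.

Let $Y:=U$, with kernel $yy'$ on $\mathbb R$, so that $\mathcal G\cong\mathbb R$ and $\psi(Y)=U$. Then $\mathbb E[U|X]=U$ is the $L^2$ limit of $(S_n)$, which gives $(\mathrm B^*)$. However, $\gamma^{(n)}(\varphi(x))=S_n(x)$ diverges for every $x$. ∎

**Proof of Corollary 6.1.** The $Z_j$ are jointly Gaussian and uncorrelated, hence independent. By Theorem 4.1(b) and Proposition 4.3(a), $S_n\to S$ in $L^2$ and a.s. The pair $(U-S,V)$ is Gaussian, being the $L^2$ limit of $(U-S_n,V)$. Also $\mathbb E[U-S]=0$ and $\mathbb E[Z_j(U-S)]=0$ for all $j$. So $U-S$ is centred and independent of $V$, and therefore $\mathbb E[U|V]=S$. ∎

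## Appendix A: Technical Results

We use the following standard inequality of Doob (1953). It is his $L^2$ maximal inequality, applied to the non-negative submartingale $\|N_n\|$.

**Theorem A.1.** *If $(N_n)_{0\le n\le m}$ is a square-integrable $\mathcal G$-valued martingale, then $\mathbb E\bigl[\max_n\|N_n\|^2\bigr]\le4\,\mathbb E\bigl[\|N_m\|^2\bigr]$.*

**Lemma A.2 (after Garsia, 1964, and Chobanyan, 1994).** *Let $W_1,\dots,W_m$ be pairwise orthogonal in $L^2(\mathbb P;\mathcal G)$, and let $w:=\sum_j\|W_j\|_2^2$. Then some permutation $\pi$ satisfies*

$$\Phi(\pi):=\Bigl\|\max_{0\le n\le m}\bigl\|W_{\pi(1)}+\dots+W_{\pi(n)}\bigr\|\,\Bigr\|_2\le4\sqrt w.$$

**Proof.** Relabel the $W_j$ so that the identity minimises $\Phi$. For $\theta\in\{\pm1\}^m$, put

$$T_n:=\sum_{j\le n}W_j,\qquad T_n^\theta:=\sum_{j\le n}\theta_jW_j.$$

If the signs are chosen uniformly at random, independently of the $W_j$, then $(T_n^\theta)$ is a martingale whose last term has second moment $w$. By Theorem A.1, some fixed $\theta$ therefore satisfies $\bigl\|\max_n\|T_n^\theta\|\bigr\|_2\le2\sqrt w$.

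Let $\pi$ list the indices with $\theta_j=1$ in increasing order, followed by those with $\theta_j=-1$ in decreasing order. Every partial sum in this order has one of the forms

$$\tfrac12(T_n+T_n^\theta)\qquad\text{or}\qquad T_m-\tfrac12(T_n-T_n^\theta),\qquad0\le n\le m.$$

Since $\|T_m\|_2=\sqrt w$, minimality and the triangle inequality give

$$\Phi(\mathrm{id})\le\Phi(\pi)\le\sqrt w+\tfrac12\Phi(\mathrm{id})+\sqrt w.$$

Hence $\Phi(\mathrm{id})\le4\sqrt w$. ∎
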